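\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\B{B_2^n}
\def\s{\mathbb{S}^{n-1}}
\def\vol{\mathrm{vol}}
\def\J{\mathcal{J}}
\def\sgn{\operatorname{sgn}}
\newcommand{\dlat}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title[Higher-order isoperimetric inequalities]{Higher-Order Isoperimetric Inequalities for Difference Bodies: Axial Symmetry and Local Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1970, Schneider conjectured that ellipsoids minimize the volume of the $m$th-order difference body among convex bodies of given volume in $\R^n$, when $n\geq 3$ and $m\geq 2$. For all such $n$ and $m$, we prove the conjecture, with its equality case, for bodies of revolution and for all convex bodies in a $C^2$-neighborhood of an ellipsoid. Both results come from a family of sharp inequalities for $m+1$ arbitrary convex bodies: every mixed volume occurring in Schneider's functional, once averaged over independent orthogonal maps fixing a line, is minimized by balls. A rearrangement inequality for log-concave functions follows. The conjecture for general convex bodies is not settled here.
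\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$, that is, a compact convex set with interior points, the volume of $K+(-K)$ lies between $2^n\vol_n(K)$ and $\binom{2n}{n}\vol_n(K)$. These are the Brunn-Minkowski and Rogers-Shephard inequalities. The second has a sharp higher-order version, which Langharst, Mar\'in Sola and Ulivelli \cite{LMU} carried over to log-concave functions. This work concerns the higher-order version of the first, which is conjectural.

Throughout, $n\geq 3$ and $m\geq 2$. We write $\B$ for the Euclidean unit ball, $\kappa_n$ for its volume, and $K^*$ for the centered ball having the volume of $K$.

\subsection{Higher-order difference bodies and Schneider's conjecture.}
Given convex bodies $K_0,\dots,K_m\subset\R^n$, set
\[
D(K_0,\dots,K_m)=\{(y_0-y_1,\dots,y_0-y_m): y_i\in K_i\}\subset\R^{nm}.
\]
This is the set of $(x_1,\dots,x_m)$ for which $K_0$ and the translates $K_i+x_i$ have a common point. Schneider's $m$th-order difference body \cite{Sch70} is $D^m(K)=D(K,\dots,K)$, and the quotient
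\[
\mathcal S_{n,m}(K)=\frac{\vol_{nm}(D^m(K))}{\vol_n(K)^m}
\]
is affinely invariant. Schneider proved that $\mathcal S_{n,m}(K)\leq\binom{n(m+1)}{n}$, with equality exactly for simplices. He conjectured that
\begin{equation}\label{eq:conj}
\mathcal S_{n,m}(K)\geq \mathcal S_{n,m}(\B).
\end{equation}

The problem is closely tied to Petty's conjecture on the volume of the projection body, to which it is equivalent when $n=3$; see \cite{Sch00}. Petty's conjecture was recently proved for bodies of revolution by Mielke-Sulz \cite{MS} and for all bodies in dimensions $n\geq4$ in \cite{OAI}. For dimension three, see the references in \cite{FHLX}. When $n\geq 4$, however, the volume of the projection body accounts for just one of the mixed volumes that make up $\mathcal S_{n,m}$. In another direction, Haddad, Langharst, Livshyts and Putterman \cite{HLLP} showed that ellipsoids maximize the volume of the polar of $D^m(K)$. Their argument uses Steiner symmetrization, which can increase the volume of the projection body \cite{Sar}.

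Our first two results hold in every dimension and order.

\begin{theorem}[Schneider's conjecture for bodies of revolution]\label{t:rev}
If $K\subset\R^n$ is an affine image of a convex body of revolution, then \eqref{eq:conj} holds, with equality if and only if $K$ is an ellipsoid.
\end{theorem}

In the next statement no symmetry is assumed. We denote by $h_K$ the support function of $K$.

\begin{theorem}[Ellipsoids are strict local minimizers]\label{t:local}
There are $\eta,c>0$, depending on $n$ and $m$, with the following property. Every convex body $K$ with $\|h_K-1\|_{C^2(\s)}<\eta$ has an affine image $K'$ such that
\[
\mathcal S_{n,m}(K)\geq \mathcal S_{n,m}(\B)+c\,\|h_{K'}-1\|_{H^1(\s)}^2 .
\]
In particular, \eqref{eq:conj} holds for such $K$, with equality only for ellipsoids.
\end{theorem}

\subsection{Inequalities for the mixed volumes.}
Let $\J$ be the set of $j=(j_0,\dots,j_m)\in\{0,\dots,n\}^{m+1}$ with $j_0+\dots+j_m=n$. For $\lambda_i>0$ there is an expansion
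\begin{equation}\label{eq:poly}
\vol_{nm}\big(D(\lambda_0K_0,\dots,\lambda_mK_m)\big)=\sum_{j\in\J}\Phi_j(K_0,\dots,K_m)\prod_{i=0}^m\lambda_i^{\,n-j_i}.
\end{equation}
The coefficients $\Phi_j$ are the mixed functionals of translative integral geometry \cite{Sch00}, \cite[Section 6.4]{SW}. Sharp upper bounds for them are the subject of the higher-order Godbersen inequality \cite{FKMW,FPS}. We are interested in lower bounds.

Let $G\cong O(n-1)$ be the group of orthogonal maps fixing $e_n$, with its Haar probability measure, and put
\[
\overline\Phi_j(K_0,\dots,K_m)=\int_{G^{m+1}}\Phi_j(\vartheta_0K_0,\dots,\vartheta_mK_m)\,\dlat\vartheta_0\cdots\dlat\vartheta_m .
\]
We call a convex body \emph{axial} if one of its translates is $G$-invariant.

\begin{theorem}\label{t:mixed}
For all convex bodies $K_0,\dots,K_m\subset\R^n$ and all $j\in\J$,
\begin{equation}\label{eq:mixed}
\overline\Phi_j(K_0,\dots,K_m)\geq\Phi_j(K_0^*,\dots,K_m^*).
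\end{equation}
If exactly three entries of $j$ are positive, equality holds if and only if the three corresponding bodies are homothetic axial ellipsoids. Consequently,
\[
\int_{G^{m+1}}\vol_{nm}\big(D(\vartheta_0K_0,\dots,\vartheta_mK_m)\big)\,\dlat\vartheta\geq\vol_{nm}\big(D(K_0^*,\dots,K_m^*)\big),
\]
with equality if and only if all the $K_i$ are homothetic axial ellipsoids.
\end{theorem}

The average has no effect when all the bodies, or all but one, are axial. With $O(n)$ in place of $G$, inequality \eqref{eq:mixed} is a classical consequence of the kinematic formula and the isoperimetric inequalities for intrinsic volumes. With the trivial group in place of $G$, it would imply \eqref{eq:conj}. We have not been able to remove the average.

The closest earlier result is that of Mielke-Sulz \cite{MS}. It corresponds to $j=(1,\dots,1)$, since for symmetric $K$ the functional $\Phi_{(1,\dots,1)}(K,\dots,K)$ is a constant multiple of the volume of the projection body. His proof uses Blaschke symmetrization and H\"older's inequality.

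Our proof starts from Cauchy's projection formula in $\R^{(n-1)m+1}$. We parametrize each body by the volume below a horizontal section, as in the classical proof of the Brunn-Minkowski inequality, and test the integrand against the sign it has for balls. This gives an exact expression for the deficit as a sum of non-negative terms. The weights in this expression never have to be computed: the one relation needed among them follows from the isoperimetric inequality for intrinsic volumes.

\subsection{Log-concave functions.}
Let $\operatorname{LC}_n$ be the class of integrable, upper semi-continuous, log-concave functions on $\R^n$ with positive integral. The functional covariogram of \cite{LMU} is the integral in $y$ of $\min_i f(y-x_i)$, where $x_0=o$. Taking the supremum instead, we define
\[
D^mf(x_1,\dots,x_m)=\sup_{y\in\R^n}\ \min_{0\leq i\leq m}f(y-x_i).
\]
Let $f^*$ denote the symmetric decreasing rearrangement of $f$.

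\begin{corollary}\label{c:fun}
If $f\in\operatorname{LC}_n$ is $G$-invariant, then $\|D^mf\|_1\geq\|D^mf^*\|_1$. Equality holds if and only if $\{f\geq t\}$ is an ellipsoid for every $0<t<\|f\|_\infty$.
\end{corollary}

\medskip

Section~\ref{sec:prelim} collects the background we need. Section~\ref{sec:axial} treats axial bodies and contains the main argument. In Section~\ref{sec:general} we deduce Theorem~\ref{t:mixed}, Theorem~\ref{t:rev} and Corollary~\ref{c:fun}, and in Section~\ref{sec:local} we prove Theorem~\ref{t:local}. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $V(\cdot,\dots,\cdot)$ for mixed volumes, extended multilinearly to differences of support functions. The surface area measure of $K$ is $S_K$, and its $k$th intrinsic volume is $V_k(K)$. The following facts can be found in \cite[Chapters 5--7 and 10]{Sh}.
\begin{enumerate}
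\item[(F1)] The volume and the surface area measure of $\sum_i\lambda_iL_i$ are homogeneous polynomials in $\lambda_i\geq0$ with non-negative coefficients. Their degree in $\lambda_i$ is at most $\dim L_i$.
\item[(F2)] (Hadwiger) A continuous, rigid motion invariant valuation that is homogeneous of degree $k$ is a multiple of $V_k$.
\item[(F3)] For $1\leq k\leq n-1$ one has $V_k(K)\geq V_k(K^*)$, with equality only for balls.
\item[(F4)] (Shephard) Mixed volumes are convex functions of the parameter along shadow systems with a common direction.
\item[(F5)] Steiner symmetrizations in suitable directions $v\perp e_n$ make $K$ converge to its Schwarz symmetral $K^\sharp$ about the axis $\R e_n$.
\item[(F6)] (Aleksandrov-Fenchel) If $\psi$ is a difference of support functions on $\R^q$, $L$ is a convex body and $\mathcal M$ is a $(q-2)$-tuple of convex bodies, then
\[
V(\psi,\psi,\mathcal M)\,V(L,L,\mathcal M)\leq V(\psi,L,\mathcal M)^2 .
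\]
\end{enumerate}

The body $D(K_0,\dots,K_m)$ is the Minkowski sum of the linear images $\iota_iK_i$, where $\iota_0y=(y,\dots,y)$ and, for $i\geq1$, $\iota_iy$ has $-y$ in the $i$th place and zeros elsewhere. Hence \eqref{eq:poly} follows from (F1), and $\Phi_j$ is a positive multiple of a mixed volume of the $\iota_iK_i$.

It is therefore continuous and translation invariant in each argument. It is unchanged when the bodies and the entries of $j$ are permuted together, because such a permutation changes $D$ by a unimodular map. Applying one linear map $A$ to all the bodies multiplies $\Phi_j$ by $|\det A|^m$.

\begin{lemma}\label{l:basic}
Let $j\in\J$.
\begin{enumerate}
\item[(a)] If $j_m=0$, then
\[
\Phi_j(K_0,\dots,K_m)=\vol_n(K_m)\,\Phi_{(j_0,\dots,j_{m-1})}(K_0,\dots,K_{m-1}).
\]
\item[(b)] If $K_i=\B$ for all $i\neq l$, then $\Phi_j(K_0,\dots,K_m)=c\,V_{n-j_l}(K_l)$ for a constant $c>0$.
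\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $I(x)=K_0\cap\bigcap_{1\leq i<m}(K_i+x_i)$. By Fubini's theorem,
\[
\vol_{nm}\big(D(K_0,\dots,K_{m-1},\lambda K_m)\big)=\int_{D(K_0,\dots,K_{m-1})}\vol_n\big(I(x)-\lambda K_m\big)\,\dlat x .
\]
Now compare the coefficients of $\lambda^n$, and separate the degrees in the other bodies.

Part (b) follows from (F2), apart from the positivity of $c$. For this, partition $\{1,\dots,n\}$ into sets $J_i$ of cardinality $j_i$. The $nm$ vectors $\iota_ie_k$ with $k\notin J_i$ are linearly independent, so the mixed volume in question is positive.
\end{proof}

\section{Axial bodies}\label{sec:axial}

Put $d=n-1$. After a translation, an axial body has the form
\[
K=\{(x,t)\in\R^d\times[\alpha,\beta]:|x|\leq r(t)\},
\]
where the \emph{profile} $r$ is concave and continuous. We say that $K$ is \emph{pointed} if $r(\alpha)=r(\beta)=0$. The profile of $\B$ is $\varrho(s)=\sqrt{1-s^2}$, and we set
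\[
\zeta(s)=-\varrho'(s)=\frac{s}{\sqrt{1-s^2}} .
\]
This is an increasing diffeomorphism of $(-1,1)$ onto $\R$. Let $\J'$ consist of those $j\in\J$ with all entries at most $d$.

\subsection{An integral formula.}
For $\rho\in[0,\infty)^{m+1}$, let $E(\rho)=D(\rho_0B_2^d,\dots,\rho_mB_2^d)\subset\R^{dm}$. Its support function at $\xi=(\xi_1,\dots,\xi_m)$ is $\langle\rho,\ell(\xi)\rangle$, where
\[
\ell(\xi)=(\ell_0,\dots,\ell_m)=(|\xi_1+\dots+\xi_m|,|\xi_1|,\dots,|\xi_m|).
\]
By (F1) there are finite measures $S_j\geq0$ on $\mathbb S^{dm-1}$ such that
\begin{equation}\label{eq:Sj}
S_{E(\rho)}=\sum_{j\in\J'}\Big(\prod_{i=0}^m\rho_i^{\,d-j_i}\Big)S_j .
\end{equation}
Indeed, the exponents sum to $dm-1$ exactly when the $j_i$ sum to $d+1=n$.

\begin{proposition}\label{p:formula}
Let $K_0,\dots,K_m$ be pointed axial bodies with profiles $r_i$ on $[\alpha_i,\beta_i]$. For $j\in\J'$,
\[
\Phi_j(K_0,\dots,K_m)=\frac12\iint\Big|\sum_{i=0}^m\ell_i(\xi)\,r_i'(t_i)\Big|\prod_{i=0}^m r_i(t_i)^{d-j_i}\,\dlat t\,\dlat S_j(\xi),
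\]
where $t$ ranges over $\prod_i[\alpha_i,\beta_i]$.
\end{proposition}
\begin{proof}
Fix the last coordinates $\tau=(\tau_1,\dots,\tau_m)$ of a point of $D(K_0,\dots,K_m)$, and put $t_0=s$ and $t_i=s-\tau_i$. Let $[s_-,s_+]$ be the set of $s$ with $t_i\in[\alpha_i,\beta_i]$ for all $i$. For almost every $\tau$, this set is empty or a non-degenerate interval, and at each of its ends exactly one $t_i$ is an endpoint of $[\alpha_i,\beta_i]$.

The fiber $D_\tau\subset\R^{dm}$ over $\tau$ is the union of the sets $E_s=E(r_0(t_0),\dots,r_m(t_m))$. Thus $D_\tau$ is the projection along the $s$-axis of the convex body
\[
\mathcal C=\{(x,s):s\in[s_-,s_+],\ x\in E_s\}\subset\R^{dm+1}.
\]
At a height $s$ where all the profiles are differentiable, the outer normals of $\mathcal C$ are the positive multiples of the vectors $(\xi,-\partial_sh_{E_s}(\xi))$, with $\xi$ an outer unit normal of $E_s$. Cauchy's projection formula and the co-area formula give
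\[
2\,\vol_{dm}(D_\tau)=\vol_{dm}(E_{s_-})+\vol_{dm}(E_{s_+})+\int_{s_-}^{s_+}\!\!\int\Big|\sum_i\ell_i\,r_i'(t_i)\Big|\,\dlat S_{E_s}\,\dlat s .
\]
If $\rho_i=0$, then $\vol_{dm}(E(\rho))=\prod_{l\neq i}\kappa_d\rho_l^d$. The two endpoint terms therefore integrate in $\tau$ to $2\sum_i\prod_{l\neq i}\vol_n(K_l)$.

In the remaining term, change variables from $(s,\tau)$ to $t$ and insert \eqref{eq:Sj}. The summand with index $j$ is homogeneous of degree $n-j_i$ in $K_i$. Comparison with \eqref{eq:poly} finishes the proof.
\end{proof}

\subsection{The deficit.}
Fix $j\in\J'$, and let $K_0,\dots,K_m$ be axial bodies of volume $\kappa_n$. Define $T_i:(-1,1)\to(\alpha_i,\beta_i)$ and $a_i:(-1,1)\to(0,\infty)$ by
\begin{equation}\label{eq:T}
\int_{\alpha_i}^{T_i(s)}r_i(t)^d\,\dlat t=\int_{-1}^s\varrho(t)^d\,\dlat t,\qquad a_i=\frac{r_i\circ T_i}{\varrho}.
\end{equation}
Then $a_i$ is continuous and $T_i'=a_i^{-d}$. For $s=(s_0,\dots,s_m)\in(-1,1)^{m+1}$, put
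\[
X_i(s)=n\log a_i(s_i)-\sum_{l=0}^mj_l\log a_l(s_l),\qquad \zeta(s)=(\zeta(s_0),\dots,\zeta(s_m)).
\]

We next introduce finite measures $\mu_0,\dots,\mu_m$ on $(-1,1)^{m+1}$, which do not depend on the bodies. If $\ell_i(\xi)>0$ and the $s_l$ with $l\neq i$ are given, the equation $\langle\ell(\xi),\zeta(s)\rangle=0$ has a unique solution $s_i$. With this value of $s_i$, set
\begin{equation}\label{eq:mu}
\int F\,\dlat\mu_i=\frac1{n-j_i}\int_{\{\ell_i>0\}}\ell_i(\xi)\int_{(-1,1)^m}F(s)\,\varrho(s_i)^{n-j_i}\prod_{l\neq i}\varrho(s_l)^{d-j_l}\,\dlat s_l\,\dlat S_j(\xi).
\end{equation}
Finally, let $z(s)$ be the vector with entries $z_i=-r_i'(T_i(s_i))$, let $\sigma=\sgn\langle\ell(\xi),\zeta(s)\rangle$, and define
\begin{equation}\label{eq:R}
\mathcal R_j=\frac12\iint\big(|\langle\ell,z\rangle|-\sigma\langle\ell,z\rangle\big)\prod_{l=0}^m\varrho(s_l)^{d-j_l}a_l(s_l)^{-j_l}\,\dlat s\,\dlat S_j .
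\end{equation}
The integrand is non-negative, so $\mathcal R_j\geq0$.

\begin{lemma}\label{l:sign}
If the $K_i$ are pointed, then
\[
\Phi_j(K_0,\dots,K_m)=\mathcal R_j+\sum_{i=0}^m\int e^{X_i}\,\dlat\mu_i .
\]
In particular, $\Phi_j(\B,\dots,\B)$ is the total mass of $\mu=\mu_0+\dots+\mu_m$.
\end{lemma}
\begin{proof}
Substitute $t_l=T_l(s_l)$ in Proposition~\ref{p:formula}. With $R_l=r_l\circ T_l$, we have $R_l^{d-j_l}T_l'=\varrho^{d-j_l}a_l^{-j_l}$. Hence
\[
\Phi_j-\mathcal R_j=\sum_i\frac12\iint\sigma\,\ell_i\,z_i\,R_i^{d-j_i}T_i'\prod_{l\neq i}\varrho(s_l)^{d-j_l}a_l(s_l)^{-j_l}\,\dlat s\,\dlat S_j .
\]
Consider the $i$th summand, with $\xi$ and the $s_l$, $l\neq i$, fixed and $\ell_i>0$. As a function of $s_i$, the sign $\sigma$ jumps once, from $-1$ to $1$, at the point $s_i^*$ used in \eqref{eq:mu}. Moreover,
\[
z_iR_i^{d-j_i}T_i'=-\frac{(R_i^{n-j_i})'}{n-j_i},
\]
and $R_i$ is absolutely continuous and vanishes at $\pm1$. It follows that
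\[
\frac12\int_{-1}^1\sigma\,z_iR_i^{d-j_i}T_i'\,\dlat s_i=\frac{R_i(s_i^*)^{n-j_i}}{n-j_i}=\frac{\varrho(s_i^*)^{n-j_i}\,a_i(s_i^*)^{n-j_i}}{n-j_i}.
\]
Thus the $i$th summand equals $\int e^{X_i}\dlat\mu_i$. For balls, $a_i=1$ and $z=\zeta(s)$, so $X_i=0$ and $\mathcal R_j=0$.
\end{proof}

The next lemma is the only information we need about the marginals of these measures.

\begin{lemma}\label{l:balance}
For each $l$, the measures $n\mu_l$ and $j_l\,\mu$ have the same image under the map $s\mapsto s_l$.
\end{lemma}
\begin{proof}
Let $b\in C_c^\infty(-1,1)$. Rotate the curve
\[
s\mapsto\Big(\varrho(s)e^{\varepsilon b(s)},\ \int_0^se^{-d\varepsilon b(t)}\,\dlat t\Big)
\]
about the vertical axis. Near its two ends, this curve is a vertical translate of the unit circle. For small $|\varepsilon|$, the resulting surface therefore bounds a smooth, positively curved, pointed axial body $K^\varepsilon$. Its volume is $\kappa_n$, and its function $a$ in \eqref{eq:T} is $e^{\varepsilon b}$.

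Let $v(\varepsilon)$ be the value of $\Phi_j$ with $K^\varepsilon$ in position $l$ and $\B$ elsewhere. By Lemma~\ref{l:basic}(b), $v(\varepsilon)=cV_{n-j_l}(K^\varepsilon)$. This is a smooth function of $\varepsilon$. By (F3) it is minimal at $0$ (it is constant if $j_l=0$), so $v'(0)=0$.

On the other hand, Lemma~\ref{l:sign} gives
\[
v(\varepsilon)\geq\int e^{\varepsilon(n-j_l)b(s_l)}\,\dlat\mu_l+\sum_{i\neq l}\int e^{-\varepsilon j_lb(s_l)}\,\dlat\mu_i ,
\]
with equality at $\varepsilon=0$. This holds for both signs of $\varepsilon$, so the derivative of the right-hand side also vanishes at $0$. That is,
\[
n\int b(s_l)\,\dlat\mu_l=j_l\int b(s_l)\,\dlat\mu .\qedhere
\]
\end{proof}

Let $\Psi(x)=e^x-1-x$. This function is non-negative and vanishes only at $0$.

\begin{proposition}\label{p:deficit}
For $j\in\J'$ and axial bodies $K_0,\dots,K_m$ of volume $\kappa_n$,
\begin{equation}\label{eq:deficit}
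\Phi_j(K_0,\dots,K_m)-\Phi_j(\B,\dots,\B)\geq\sum_{i=0}^m\int\Psi(X_i)\,\dlat\mu_i .
\end{equation}
If the bodies are pointed, the difference between the two sides is exactly $\mathcal R_j$.
\end{proposition}
\begin{proof}
Suppose first that the bodies are pointed. We check that $\log a_l(s_l)$ is integrable with respect to each $\mu_i$. By concavity, $r_l(t)\geq c\min\{t-\alpha_l,\beta_l-t\}$. Since $r_l$ is bounded, \eqref{eq:T} gives
\[
\min\{T_l-\alpha_l,\beta_l-T_l\}\geq c\varrho^{d+2}.
\]
Thus $c\varrho^{d+1}\leq a_l\leq C/\varrho$, and $|\log a_l|\leq C(1+|\log\varrho|)$. For $l\neq i$, this bound is Lebesgue integrable in $s_l$. For $l=i$, it becomes bounded after multiplication by $\varrho^{n-j_i}$. Integrability now follows from \eqref{eq:mu}.

By Lemma~\ref{l:balance},
\[
\sum_i\int X_i\,\dlat\mu_i=\sum_l\Big(n\int\log a_l(s_l)\,\dlat\mu_l-j_l\int\log a_l(s_l)\,\dlat\mu\Big)=0 .
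\]
Together with Lemma~\ref{l:sign}, this proves the claim for pointed bodies.

In general, replace $r_i$ by $\min\{r_i,k(t-\alpha_i),k(\beta_i-t)\}$ and dilate the resulting pointed body to volume $\kappa_n$. As $k\to\infty$, these bodies converge to $K_i$, and their functions $a$ converge pointwise to $a_i$. The continuity of $\Phi_j$ and Fatou's lemma give \eqref{eq:deficit}.
\end{proof}

\subsection{The case of equality.}
For $m=2$, fix a point $\xi^*\in\mathbb S^{2d-1}$ with $|\xi_1^*|=|\xi_2^*|=|\xi_1^*+\xi_2^*|$. Such a point exists because $d\geq2$. The proof of the following lemma is in the appendix.

\begin{lemma}\label{l:support}
If $m=2$ and $j_0,j_1,j_2\geq1$, then $\xi^*$ belongs to the support of $S_j$.
\end{lemma}

\begin{lemma}\label{l:rigid}
Let $m=2$ and $j_0,j_1,j_2\geq1$. Suppose that $b_0,b_1,b_2$ are continuous functions on $(-1,1)$ such that, for $i=0,1,2$,
\[
nb_i(s_i)=\sum_{l=0}^2j_lb_l(s_l)\qquad\text{for $\mu_i$-almost every }s.
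\]
Then $b_0,b_1,b_2$ are all equal to the same constant.
\end{lemma}
\begin{proof}
The entries of $\ell(\xi^*)$ are equal and positive. The point $s_i$ in \eqref{eq:mu} depends continuously on $\xi$ and on the other coordinates. By Lemma~\ref{l:support}, the support of each $\mu_i$ therefore contains
\[
\Omega=\{s:\zeta(s_0)+\zeta(s_1)+\zeta(s_2)=0\}.
\]
By continuity, $b_0(s_0)=b_1(s_1)=b_2(s_2)$ on $\Omega$. Any two coordinates of a point of $\Omega$ can be prescribed freely, and the claim follows.
\end{proof}

\begin{corollary}\label{c:axial}
Let $m=2$ and $j_0,j_1,j_2\geq1$. If axial bodies $K_i$ of volume $\kappa_n$ satisfy $\Phi_j(K_0,K_1,K_2)=\Phi_j(\B,\B,\B)$, then they are translates of one axial ellipsoid.
\end{corollary}
\begin{proof}
By \eqref{eq:deficit}, $X_i=0$ holds $\mu_i$-almost everywhere. Lemma~\ref{l:rigid}, applied to $b_i=\log a_i$, shows that all the $a_i$ equal one constant $a$. Then $T_i'=a^{-d}$ and $r_i\circ T_i=a\varrho$. Hence each $K_i$ is a translate of the image of $\B$ under $(x,t)\mapsto(ax,a^{-d}t)$.
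\end{proof}

\section{Arbitrary convex bodies and log-concave functions}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
By homogeneity, we may assume that all the bodies have volume $\kappa_n$. If some $j_l=n$, both sides of \eqref{eq:mixed} equal $\kappa_n^m$. So let $j\in\J'$.

Fix $l$ and a unit vector $v\perp e_n$. Let $K_{l,t}$, $t\in[-1,1]$, be the parallel chord movement in direction $v$ that joins $K_l$ to its reflection in $v^\perp$. Thus $K_{l,0}$ is the Steiner symmetral of $K_l$.

For fixed $\vartheta_0,\dots,\vartheta_m$, the sets $\iota_l\vartheta_lK_{l,t}$ form a shadow system, and the other sets $\iota_i\vartheta_iK_i$ are constant ones. By (F4), $\overline\Phi_j$ is a convex function of $t$. It takes the same value at $t=\pm1$, because the reflection belongs to $G$. Hence Steiner symmetrization of $K_l$ in direction $v$ does not increase $\overline\Phi_j$.

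By (F5), Schwarz symmetrization of any one body does not increase $\overline\Phi_j$ either. Using Proposition~\ref{p:deficit} in the last step, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
\overline\Phi_j(K_0,\dots,K_m)&\geq\overline\Phi_j(K_0,K_1^\sharp,\dots,K_m^\sharp)\\
&\geq\Phi_j(K_0^\sharp,\dots,K_m^\sharp)\geq\Phi_j(\B,\dots,\B).
\end{split}
\end{equation}
This proves \eqref{eq:mixed}.

Suppose that exactly three entries of $j$ are positive and that equality holds. By Lemma~\ref{l:basic}(a) we may take $m=2$. Corollary~\ref{c:axial} shows that the $K_i^\sharp$ are translates of a centered axial ellipsoid $\mathcal E$. Since $\mathcal E$ is $G$-invariant, the second quantity in \eqref{eq:chain} is $\Phi_j(K_0,\mathcal E,\mathcal E)$.

Let $A$ be a unimodular linear map with $A\mathcal E=\B$. Then $\Phi_j(AK_0,\B,\B)=\Phi_j(\B,\B,\B)$. By Lemma~\ref{l:basic}(b) and (F3), $AK_0$ is a ball, so $K_0$ is a translate of $\mathcal E$. The same argument applies to $K_1$ and $K_2$.

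Conversely, homothetic axial ellipsoids give equality for every $j$, by the invariance properties of $\Phi_j$.

The last assertion of the theorem follows by summing over $j\in\J$. For its equality case, note that any three indices are the positions of the positive entries of some $j\in\J$, since $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rev}]
By affine invariance we may assume that $K$ is $G$-invariant. Apply Theorem~\ref{t:mixed} with $K_0=\dots=K_m=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fun}]
For $0<t<\|f\|_\infty$, the level set $\{f\geq t\}$ is a $G$-invariant convex body. By upper semi-continuity and compactness of the level sets, $\{D^mf\geq t\}=D^m(\{f\geq t\})$. Hence
\[
\|D^mf\|_1=\int_0^{\|f\|_\infty}\mathcal S_{n,m}(\{f\geq t\})\,\vol_n(\{f\geq t\})^m\,\dlat t .
\]
The same formula holds for $f^*$, whose level sets are balls of the same volumes. The result follows from Theorem~\ref{t:rev}, because the level sets depend continuously on $t$.
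\end{proof}

\section{Local minimality}\label{sec:local}

For $\phi\in C^2(\s)$ of small norm, let $K_\phi$ be the convex body with support function $1+\phi$. Write $D=D^m(\B)$ and $q=nm$. Extend $\phi$ homogeneously of degree one and set
\[
\widehat\phi(\xi_1,\dots,\xi_m)=\phi(\xi_1+\dots+\xi_m)+\sum_{i=1}^m\phi(-\xi_i).
\]
The support function of $D^m(K_\phi)$ is $h_D+\widehat\phi$. Therefore
\begin{equation}\label{eq:expand}
\begin{split}
\vol_q(D^m(K_\phi))&=\sum_{p=0}^{q}\binom qpV(\widehat\phi\,[p],D[q-p]),\\
\vol_n(K_\phi)&=\sum_{p=0}^n\binom npV(\phi[p],\B[n-p]).
\end{split}
\end{equation}

The functional $\phi\mapsto\int\widehat\phi\,\dlat S_D$ is positive and rotation invariant on $C(\s)$, so it is a multiple of $\int_{\s}\phi$. If $\phi$ has mean zero, the terms with $p=1$ in \eqref{eq:expand} thus vanish. The quadratic part of $\log\mathcal S_{n,m}(K_\phi)$ is then
\begin{equation}\label{eq:Q}
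Q(\phi)=\binom q2\frac{V(\widehat\phi,\widehat\phi,D[q-2])}{\vol_q(D)}-m\binom n2\frac{V(\phi,\phi,\B[n-2])}{\kappa_n}.
\end{equation}
We recall that
\begin{equation}\label{eq:ball}
n(n-1)\,V(\phi,\phi,\B[n-2])=\int_{\s}\big((n-1)\phi^2-|\nabla\phi|^2\big).
\end{equation}

The quadratic form $Q$ is $O(n)$-invariant and continuous on $C^2(\s)$. By Schur's lemma, $Q(\phi)=\sum_{k\geq1}q_k\|\phi_k\|_2^2$ for smooth $\phi$ of mean zero, where $\phi_k$ is the component of $\phi$ in the spherical harmonics of degree $k$. Each $q_k$ can be found by testing $Q$ on a zonal harmonic. This is why axial bodies control all perturbations of the ball.

\begin{proposition}\label{p:coercive}
There is $c>0$ such that $q_k\geq ck^2$ for all $k\geq3$.
\end{proposition}
\begin{proof}
Let $\phi$ be a zonal harmonic of degree $k\geq3$ with $\|\phi\|_2=1$, regarded as a polynomial in $s=\langle u,e_n\rangle$. Let $L_\varepsilon$ be $K_{\varepsilon\phi}$, dilated to volume $\kappa_n$. The dilation factor is $1+O(\varepsilon^2)$, and $L_\varepsilon$ is a smooth, pointed axial body.

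Take $j=(n-2,1,1)$. In \eqref{eq:poly}, keep the term with index $(j,0,\dots,0)$ and bound the others by Proposition~\ref{p:deficit}. With Lemma~\ref{l:basic}(a), this gives
\begin{equation}\label{eq:qk}
q_k\geq c\liminf_{\varepsilon\to0}\ \varepsilon^{-2}\Big(\mathcal R_j+\sum_{i=0}^2\int\Psi(X_i)\,\dlat\mu_i\Big).
\end{equation}
The right-hand side refers to the triple $(L_\varepsilon,L_\varepsilon,L_\varepsilon)$. Here and below, the constants $c,C>0$ do not depend on $k$.

By the implicit function theorem, the functions $T$, $a$ and $z=-r'\circ T$ of $L_\varepsilon$ are smooth in $(\varepsilon,s)$ near $\{0\}\times(-1,1)$. Write
\[
T=s+\varepsilon\tau+O(\varepsilon^2),\qquad a=1+\varepsilon b+O(\varepsilon^2),\qquad z=\zeta+\varepsilon\gamma+O(\varepsilon^2).
\]
The boundary point $(a\varrho,T)$ has normal velocity $\phi$ at $\varepsilon=0$. Also $T'=a^{-d}$ and $z=-(a\varrho)'/T'$. Differentiating these two identities and \eqref{eq:T} in $\varepsilon$, we find
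\begin{equation}\label{eq:lin}
\begin{gathered}
\phi=\varrho^2b+s\tau,\qquad \tau'=-d\,b,\qquad \gamma=nb\,\zeta-\varrho\,b',\\
\varrho(s)^d\tau(s)=-d\int_{-1}^s\phi(t)\varrho(t)^{d-2}\,\dlat t .
\end{gathered}
\end{equation}

\emph{Each $q_k$ is positive.} By \eqref{eq:qk} and Fatou's lemma,
\[
q_k\geq c\sum_i\int\Big(nb(s_i)-\sum_lj_lb(s_l)\Big)^2\dlat\mu_i .
\]
If the right-hand side vanished, $b$ would be constant by Lemma~\ref{l:rigid}. Then $\tau$ would be affine, and \eqref{eq:lin} would make $\phi$ a polynomial of degree at most two. This contradicts $k\geq3$.

\emph{The growth of $q_k$.} Let $I=[-\frac12,\frac12]$. Let $\mathcal N$ be a compact neighborhood of $\xi^*$ on which all the $\ell_i$ are positive. For $\xi\in\mathcal N$ and $s_1,s_2\in I$, the function $g(s_0)=\langle\ell,\zeta(s)\rangle$ has a simple zero $s_0^*$, which stays in a fixed compact subinterval of $(-1,1)$. Put
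\[
Y=\ell_0\gamma(s_0^*)+\ell_1\gamma(s_1)+\ell_2\gamma(s_2).
\]
The nearby zero of $g_\varepsilon=\langle\ell,z\rangle$ is $s_0^*-\varepsilon Y/g'(s_0^*)+O(\varepsilon^2)$. Between the two zeros, $g$ and $g_\varepsilon$ have opposite signs. The integral of $|g_\varepsilon|-\sigma g_\varepsilon$ over that interval is therefore $\varepsilon^2Y^2/g'(s_0^*)+o(\varepsilon^2)$. By \eqref{eq:R}, \eqref{eq:qk} and Fatou's lemma,
\begin{equation}\label{eq:Y}
q_k\geq c\int_{\mathcal N}\int_{I^2}Y^2\,\dlat s_1\,\dlat s_2\,\dlat S_j(\xi).
\end{equation}

We now use Darboux's asymptotic formula for the Gegenbauer polynomials \cite[Theorem 8.21.8]{Sz}. On compact subsets of $(-1,1)$, it shows that $\phi$ is bounded uniformly in $k$ and that, up to sign,
\[
\frac{\phi'(s)}k=A(s)\sin\Big(\big(k+\tfrac{n-2}2\big)\arccos s+\omega\Big)+O(k^{-1}).
\]
Here $A$ is a fixed positive continuous function and $\omega$ is a constant.

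The last identity in \eqref{eq:lin} and the Cauchy-Schwarz inequality bound $\tau$ on compact subsets, uniformly in $k$. The other identities then bound $b$ and $\tau'$, and give $\gamma=-\phi'/\varrho+O(1)$. Thus, on compact subsets, the functions $\gamma/k$ are uniformly bounded and tend weakly to zero, while
\[
\liminf_{k\to\infty}\int_I(\gamma/k)^2\,\dlat s>0 .
\]

For fixed $\xi\in\mathcal N$, any two of the three variables $s_0^*,s_1,s_2$ form a smooth coordinate system on $I^2$. Each of the three cross terms in $k^{-2}\int_{I^2}Y^2$ is hence the integral of $(\gamma/k)\otimes(\gamma/k)$ against a fixed bounded density, and it tends to zero.

Since $S_j(\mathcal N)>0$ by Lemma~\ref{l:support}, inequality \eqref{eq:Y} and Fatou's lemma yield $\liminf_k q_k/k^2>0$. Together with the first step, this proves the proposition.
\end{proof}

By approximation in $C^2$, we obtain
\begin{equation}\label{eq:coercive}
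Q(\phi)\geq c\|\phi\|_{H^1}^2
\end{equation}
for every $\phi\in C^2(\s)$ orthogonal to the harmonics of degrees $0$, $1$ and $2$. The higher terms in \eqref{eq:expand} are controlled by the next lemma, whose proof is in the appendix.

\begin{lemma}\label{l:remainder}
For such $\phi$ and for $p\geq2$, the quantities $|V(\widehat\phi\,[p],D[q-p])|$ and $|V(\phi[p],\B[n-p])|$, whenever defined, are at most $C\|\phi\|_{C^2}^{p-2}\|\phi\|_{H^1}^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:local}]
For a symmetric matrix $A$ near the identity and $x\in\R^n$, consider the projection of
\[
h_{AK+x}(u)-1=h_K(Au)+\langle x,u\rangle-1
\]
onto the harmonics of degree at most two. This projection is of class $C^1$ in $(A,x)$. Both it and its derivative depend continuously on $h_K\in C^2$. At $K=\B$ and $(A,x)=(\mathrm{Id},o)$, the derivative is an isomorphism.

By the implicit function theorem, $K$ has an affine image $K'=K_\phi$ with $\phi$ orthogonal to those harmonics. Moreover, $\|\phi\|_{C^2}$ is as small as we wish if $\eta$ is small. By \eqref{eq:expand}, Lemma~\ref{l:remainder} and \eqref{eq:coercive},
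\[
\log\frac{\mathcal S_{n,m}(K)}{\mathcal S_{n,m}(\B)}\geq Q(\phi)-C\|\phi\|_{C^2}\|\phi\|_{H^1}^2\geq\frac c2\|\phi\|_{H^1}^2 .\qedhere
\]
\end{proof}

\appendix
\section{Two technical proofs}

\begin{proof}[Proof of Lemma~\ref{l:support}]
Let $U\subset\mathbb S^{2d-1}$ be the open set on which $\xi_1$ and $\xi_2$ are linearly independent. It contains $\xi^*$. On $U$ the support function of $E(\rho)$ is smooth, so $S_{E(\rho)}$ has a density there, equal to the determinant of the Hessian restricted to $\xi^\perp$.

Put $\xi_0=\xi_1+\xi_2$ and $c_i=\rho_i/|\xi_i|$, and let $P_i$ be the orthogonal projection onto $\xi_i^\perp$. The Hessian is the quadratic form
\[
(\eta_1,\eta_2)\mapsto c_0|P_0(\eta_1+\eta_2)|^2+c_1|P_1\eta_1|^2+c_2|P_2\eta_2|^2 .
\]
Let $H$ be the plane spanned by $\xi_1$ and $\xi_2$. The form splits as the orthogonal sum of its restrictions to $H^\perp\times H^\perp$ and to $H\times H$.

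On $H^\perp\times H^\perp$, it consists of $d-2$ copies of a binary form with determinant $c_0c_1+c_0c_2+c_1c_2$. On $H\times H$, it equals $\sum_ic_iL_i^2$ for three linear forms $L_i$ that do not depend on $\rho$ and whose common kernel is $\R\xi$. The density is therefore
\[
C(\xi)\,c_0c_1c_2\,(c_0c_1+c_0c_2+c_1c_2)^{d-2},\qquad C(\xi)>0 .
\]
The numbers $j_i-1$ are non-negative and sum to $d-2$. Hence the monomial $\prod_i\rho_i^{d-j_i}$ occurs here with a positive coefficient. By \eqref{eq:Sj}, $S_j$ has a positive density on $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:remainder}]
Assume $\phi\neq0$ and let $\chi=\phi/\|\phi\|_{C^2}$. There is a constant $\Lambda=\Lambda(n)$ such that $\Lambda\pm\chi$ are the support functions of convex bodies $L^\pm\supset\B$. The bodies $M^\pm=D^m(L^\pm)$ contain $D$ and satisfy
\begin{equation}\label{eq:Mpm}
M^++M^-=2\Lambda D,\qquad h_{M^+}-h_{M^-}=2\widehat\chi .
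\end{equation}
For $\mathcal M\in\{M^+,M^-\}^{q-2}$, put $v_{\mathcal M}=V(\widehat\phi,\widehat\phi,\mathcal M)$.

By the first identity in \eqref{eq:Mpm}, the mixed area measure of $(D,\mathcal M)$ is at most $(2\Lambda)^{q-2}S_D$. Consequently,
\[
|V(\widehat\phi,D,\mathcal M)|\leq C\int\widehat{|\phi|}\,\dlat S_D=C'\|\phi\|_1 .
\]
Since $V(D,D,\mathcal M)\geq\vol_q(D)$, inequality (F6) gives the upper bound $v_{\mathcal M}\leq C\|\phi\|_{H^1}^2$.

On the other hand, $Q(\phi)\geq0$ by \eqref{eq:coercive}. From \eqref{eq:Q} and \eqref{eq:ball} we then get
\[
\sum_{\mathcal M}v_{\mathcal M}=(2\Lambda)^{q-2}\,V(\widehat\phi,\widehat\phi,D[q-2])\geq-C\|\phi\|_{H^1}^2 .
\]
Combining the two bounds, we see that $|v_{\mathcal M}|\leq C\|\phi\|_{H^1}^2$ for every $\mathcal M$.

By \eqref{eq:Mpm}, $V(\widehat\phi\,[p],D[q-p])$ equals $\|\phi\|_{C^2}^{p-2}$ times a linear combination of the $v_{\mathcal M}$ whose coefficients depend only on $n$, $m$ and $p$. This proves the first estimate. The second is obtained in the same way, with $\phi$, $\B$ and $L^\pm$ in place of $\widehat\phi$, $D$ and $M^\pm$; the lower bound for the sum now comes directly from \eqref{eq:ball}.
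\end{proof}

\end{document}
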